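\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\title{Inapproximability of Bounded Tensor Decompositions\\ with Applications to the Method of Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

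\begin{document}
\maketitle

\begin{abstract}
We prove that bounded low-rank approximation of third-order tensors remains hard when the rank and the bound are both relaxed by large factors. Suppose an $n\times n\times n$ tensor $T$ is exactly a sum of $R$ rank-one terms whose factors have length at most $\rho$. For every constant $g$, it is NP-hard to find $gR$ terms, with factors of length at most $g\rho$, whose sum is within $(1-1/g)\norm{T}_F$ of $T$. For large $g$ this asks for little more than the zero tensor achieves. The problem stays hard for $g=2^{(\log n)^{1-\gamma}}$, for any $\gamma>0$, unless NP has quasi-polynomial time algorithms. It is hard for $g=n^{c/\log\log n}$ under the Exponential Time Hypothesis.

Bhaskara, Charikar and Vijayaraghavan solved the unrelaxed problem in time exponential in $R^2$, and $O(R^2)$ terms can be found in polynomial time. Our result shows that mild overparameterization cannot give a polynomial time algorithm. It also applies to matching the third moments of mixture models and to fitting with weight decay. The proof needs the bound on the factors, and it does not settle how well unconstrained tensor rank can be approximated.
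\end{abstract}

\section{Introduction}

The method of moments reduces the estimation of many latent variable models to a problem about tensors. The third moments of the data form a sum of rank-one terms, one for each value of the hidden variable, and the task is to find such a sum. There are now efficient algorithms for this when the terms are linearly independent \cite{AGHKT14}, generic and not too numerous \cite{KMW25}, or random \cite{MSS16}. Very recently Sivan \cite{Siv26} gave one that needs only Kruskal's uniqueness condition \cite{Kru77}.

When no such assumption is available, a natural remedy is to \emph{overparameterize}, that is, to fit more terms than the model has. The NP-hardness of tensor rank \cite{Has90} does not rule this out. Neither does its approximate version, where the hardness factor is only $1+1/1886$ \cite{Swe18}. As far as these results go, a polynomial time algorithm might always succeed with twice as many terms. On the other side, the known worst-case algorithms square the number of terms \cite{SWZ19}.

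We study this gap for decompositions with bounded factors, the setting of Bhaskara, Charikar and Vijayaraghavan \cite{BCV14}. We show that no constant amount of overparameterization is enough, and that under standard assumptions an almost polynomial amount is not enough either.

\subsection{Bounded Decompositions and their Relaxations}

A decomposition $\sum_{l=1}^R a_l\ot b_l\ot c_l$ is \emph{$\rho$-bounded} if all of its vectors have length at most $\rho$. Such a bound holds in most statistical applications, where the vectors are conditional means. It also makes approximation well posed. Without it, a sequence of ever better approximations can have terms that grow and cancel, with no limiting decomposition \cite{dSL08}.

In the \emph{$\rho$-bounded low-rank approximation problem} of \cite{BCV14}, the input is within $\eps$ of a tensor with a $\rho$-bounded decomposition into $R$ terms. The output must be such a decomposition with error $O(\eps)$. That paper solves the problem in time $\poly(n)\exp(O(R^2\log(R\rho/\eps)))$, and names efficient approximate decomposition as its first open problem. We relax all three requirements on the output at once, and we set the noise to zero.

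\vspace{4pt}
\noindent\textbf{Informal Theorem. }{\it Let $T$ have an exact $\rho$-bounded decomposition into $R$ terms. It is hard to find a $g\rho$-bounded decomposition into $gR$ terms that approximates $T$ noticeably better than the zero tensor. This is NP-hard for every constant $g$, and quasi-NP-hard for $g=2^{(\log n)^{1-\gamma}}$.}
\vspace{4pt}

The reduction is deterministic. For comparison, $3R^2$ terms with the original bound $\rho$ can be found in polynomial time (Proposition~\ref{prop:algorithm}). So the overparameterization needed in the worst case lies between almost polynomial and polynomial.

The theorem falls short of the strongest statement one could hope for, which would place no limit on the norms of the output. We make no claim about the unconstrained rank of the tensors we construct. Section~\ref{sec:open} returns to this.

\vspace{4pt}
\noindent\textbf{Why do the usual reductions stop at a small factor?}
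Reductions to tensor rank start from a completion problem, in which some entries of the solution depend on the witness. They add gadget slices that absorb those entries. The gadgets contribute the same large number of terms whether or not the formula is satisfiable, and this swamps the gap. One might instead use the bound on the factors to pass to the nuclear norm. But no NP-hardness is known for approximating that norm within a constant factor. We need to absorb the witness-dependent entries at almost no cost, and to argue about a quantity that is not convex.

\subsection{Latent Variable Models}

A three-view mixture has a hidden variable that takes the value $l$ with probability $p_l$. It has three observations that are independent given the hidden variable, with conditional means $\mu_l^{(1)},\mu_l^{(2)},\mu_l^{(3)}$. Its third cross moment is $\sum_l p_l\,\mu_l^{(1)}\ot\mu_l^{(2)}\ot\mu_l^{(3)}$. The robust uniqueness theorem of \cite{BCV14} says that, under a Kruskal rank condition, any bounded model of the same size that matches this moment has nearly the right parameters. Our result concerns the step of finding a model that matches it at all.

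\vspace{4pt}
\noindent\textbf{Informal Theorem. }{\it Given the exact third moment of a mixture with $R$ components whose means lie in the unit ball, it is hard to match it, even roughly, by a mixture with $gR$ components, arbitrary weights, and means of length at most $g$.}
\vspace{4pt}

The range of $g$ is the same as before. Section~\ref{sec:applications} proves this for three-view mixtures and for symmetric moments, and gives a version for weight decay.

\subsection{Overview of Techniques}

\paragraph{A partial tensor from a game.}
We start from a projection game, and attach to each edge a small tensor that lists its legal answers. One mode belongs to each endpoint, and the third belongs to the edge. A satisfying labeling gives a single rank-one term that supplies one legal answer on every edge simultaneously. We use games in which, if the formula is satisfiable, a family of labelings supplies each legal answer exactly once. The small tensors are then known without the witness.

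For soundness, suppose we are given a family of terms of small total squared length. Few of them can be long at a typical edge, and a projection in the third mode removes those. For each remaining term, the squared entries form a fractional strategy for the game. Its contribution is therefore small when the game is far from satisfiable. Squared lengths correspond to the sum of the $2/3$ powers of the norms of the terms, which is the non-convex quantity we track.

\paragraph{Absorbing the unknown entries.}
The terms built from labelings also produce entries in which an edge meets a vertex that is not its endpoint. These depend on the witness, and they far outnumber the useful entries. We replace every entry by a block that is a sum of $r$ rank-one tensors, indexed by \emph{seeds}. Each vertex and each edge sees only some of the bits of the seed. For a useful entry, every bit is seen in two modes. For an unwanted entry, many bits are seen in one mode only, so the sum over those bits collapses. All unwanted blocks can then be cancelled with fewer terms than the useful part needs.

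\paragraph{Separating the seeds.}
An arbitrary decomposition need not respect the seeds. We tag the seeds with nearly orthogonal vectors. Each term then splits into pieces that belong to single seeds, at the cost of doubling its squared length and of a negligible error. This lets us apply the soundness argument one seed at a time.

\subsection{Related Work}

H{\aa}stad \cite{Has90} proved that tensor rank is NP-hard, and Hillar and Lim \cite{HL13} did the same for many related problems. Hardness of approximation within a factor slightly above one is due to Swernofsky \cite{Swe18}, to Bl\"aser, Ikenmeyer, Jindal and Lysikov \cite{BIJL18}, and, under the Exponential Time Hypothesis (ETH), to Song, Woodruff and Zhong \cite{SWZ19}. These results apply to unconstrained rank, so they are not implied by ours. For the bounded problem we know of no earlier NP-hardness for a large constant factor.

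Friedland and Lim \cite{FL18} showed that the nuclear norm is NP-hard to compute. Constant-factor hardness for its dual, the spectral norm, is known under ETH \cite{HM13}. Other evidence of hardness comes from low-degree lower bounds on random instances \cite{Wei23,THZ26}. Closest in form to our theorem are the results on matrix completion with bounded entries and relaxed rank \cite{HMRW14,CH25}. There the missing entries are the source of hardness, whereas our tensors are fully specified. On the algorithmic side, the analyses of overparameterized gradient descent \cite{WWLMG20} and alternating least squares \cite{ASV25} use polynomially more terms than the true rank.

Several ideas in the proof come from elsewhere. The game parameter $\lambda$, its multiplicativity, and its bound on expanders are due to Dinur and Steurer \cite{DS14}. Hiding a coloring by permuting the colors is from \cite{GMW91}, and Feige and Kilian \cite{FK98} used such hiding to prove hardness of covering problems. Merging many products into one term and cancelling the cross terms cheaply is Pan's trilinear aggregation \cite{Pan80}. The pattern of visible bits is a robust form of the set pairs of Bollob\'as \cite{Bol65}, and the tags are DeVore's vectors \cite{DeV07}.

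\section{Preliminaries and statement of results}\label{sec:prelim}

\subsection{Notation and Preliminaries}

Unless stated otherwise, $\norm{\cdot}$ is the Euclidean norm of a vector and the Frobenius norm of a matrix or tensor. We write $\delta_i$ for a standard basis vector. Expectations are over uniform choices, and logarithms are in base two. A \emph{term} is a tensor $t=a\ot b\ot c$. It can be written with factors of length at most $\rho$ exactly when $\norm{t}\le\rho^3$.

\begin{definition}[Relaxed bounded approximation]\label{def:problem}
Let $g=g(n)>1$. The input to the \emph{$g$-relaxed problem} is a tensor $T\in\Q^{n\times n\times n}\setminus\{0\}$ and integers $R,\rho\le n^2$, such that $T$ has a $\rho$-bounded decomposition into $R$ terms. The output is a rational $g\rho$-bounded decomposition into at most $gR$ terms, whose sum $X$ satisfies $\norm{T-X}<(1-1/g)\norm{T}$.
\end{definition}

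\begin{definition}[Game]
A \emph{game} $\G$ is a bipartite multigraph with sides $U,W$ and edge set $E$, together with label sets $\Sigma',\Sigma$ and a map $\pi_e:\Sigma\to\Sigma'$ for each edge. The endpoints of $e$ are $u_e\in U$ and $w_e\in W$. Vertices on the same side must have the same positive degree. We write $m=|E|$ and $k=|\Sigma|$.

A labeling $\ell$ assigns elements of $\Sigma'$ to $U$ and elements of $\Sigma$ to $W$. It is \emph{satisfying} if $\pi_e(\ell(w_e))=\ell(u_e)$ for all $e$. The game is \emph{evenly satisfiable} if there are satisfying labelings $\ell^1,\dots,\ell^k$ such that $\{\ell^1(w),\dots,\ell^k(w)\}=\Sigma$ for every $w\in W$.
\end{definition}

For functions attached to a game, norms and inner products \emph{average over vertices and sum over labels}. Given $f:W\times\Sigma\to\R$, define
\[
(\G f)(u,\alpha)=\E_{e:\,u_e=u}\sum_{\beta\in\pi_e^{-1}(\alpha)}f(w_e,\beta),
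\qquad (\mathsf S f)(w)=\sum_{\beta}f(w,\beta).
\]

\begin{definition}[The parameter $\lambda$ \cite{DS14}]
Let $\lambda(\G)$ be the least number such that $\norm{\G f}\le\lambda(\G)\norm{\mathsf Sf}$ for all $f\ge0$.
\end{definition}

\subsection{Results}

Our main theorem is a gap reduction. Its soundness statement depends on the terms only through two sums.

\begin{theorem}[Main reduction]\label{thm:main}
There is a deterministic algorithm that takes a 3CNF formula with $N\ge2$ clauses and an integer $g\ge4$, runs in time $N^{O(\log g)}$, and outputs a nonzero tensor $T\in\Q^{n\times n\times n}$ and integers $R,\rho\le n^2$. They satisfy $n^{1/400}\ge g^4$ and the following.
\begin{enumerate}[(a)]
\item If the formula is satisfiable, then $T$ has a $\rho$-bounded decomposition into $R$ terms.
\item If it is unsatisfiable, then $\norm{T-\sum_l t_l}\ge(1-1/g)\norm{T}$ for every finite family of terms with
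\begin{equation}\label{eq:budget}
\sum_l\norm{t_l}^{2/3}\le g^3R\rho^2\qquad\text{and}\qquad\sum_l\norm{t_l}\le n^{1/400}R\rho^3.
\end{equation}
In particular, this holds for every $g\rho$-bounded decomposition into at most $gR$ terms.
\end{enumerate}
\end{theorem}

\begin{corollary}[Hardness of relaxed approximation]\label{cor:hard}
The $g$-relaxed problem has no polynomial time algorithm in each of the following cases.
\begin{enumerate}[(i)]
\item $g$ is any constant, assuming $\mathrm P\ne\mathrm{NP}$.
\item $g=2^{(\log n)^{1-\gamma}}$ for any fixed $\gamma\in(0,1)$, assuming $\mathrm{NP}\not\subseteq\mathrm{DTIME}(2^{\poly\log N})$.
\item $g=n^{c/\log\log n}$ for an absolute constant $c>0$, assuming ETH.
\end{enumerate}
\end{corollary}

The next statement is a folklore consequence of the projection step in \cite{BCV14}. We include it for comparison and prove it in the appendix.

\begin{proposition}\label{prop:algorithm}
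Suppose $T$ is within $\eps$ of a tensor with a $\rho$-bounded decomposition into $R$ terms. Then two singular value decompositions suffice to find a $\rho$-bounded decomposition into at most $3R^2$ terms with error at most $2\eps$.
\end{proposition}

Theorem~\ref{thm:main} combines two statements. The first turns any game into a tensor, and is the main new step.

\begin{theorem}[From games to tensors]\label{thm:reduction}
Let $\G$ be a game with $m\ge800$ and $|\Sigma'|\le k\le m$. Put $\Omega=\sqrt{|U||W|m}$ and $n=m^{400}$. In time $\poly(m)$ one can compute a nonzero tensor $T\in\Q^{n\times n\times n}$ and an integer $r\le m^{480}$ such that the following hold.
\begin{enumerate}[(a)]
\item If $\G$ is evenly satisfiable, then $T$ is a sum of $2kr$ terms of norm at most $\Omega$.
\item For any finite family of terms $t_l$, with $\nu_l=(\norm{t_l}/\Omega)^{2/3}$,
\[
\Big\|T-\sum_lt_l\Big\|\ \ge\ \left(1-12\,\lambda(\G)^{1/3}\,\frac{\sum_l\nu_l}{kr}-m^{-3/2}\,\frac{\sum_l\nu_l^{3/2}}{kr}\right)\norm{T}.
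\]
\end{enumerate}
\end{theorem}

The second supplies the games.

\begin{proposition}[Hard games]\label{prop:games}
There is a constant $\lambda_0<1$ with the following property. From a 3CNF formula with $N\ge2$ clauses and an integer $h\ge1$, one can compute in time $N^{O(h)}$ a game $\G$ with $|\Sigma'|=3^h$ and $k=6^h\le m$. If the formula is satisfiable, then $\G$ is evenly satisfiable. Otherwise $\lambda(\G)\le\lambda_0^h$.
\end{proposition}

\section{From Games to Tensors}\label{sec:reduction}

We state the lemma that provides the blocks, and postpone its proof to Section~\ref{sec:blocks}. Assuming it, we define the tensor and prove completeness (Section~\ref{sec:construction}). We then build a test for a single seed (Section~\ref{sec:local}) and combine the tests (Section~\ref{sec:finish}).

\subsection{The Construction}\label{sec:construction}

Regard $U$, $W$ and $E$ as disjoint sets, and call their elements \emph{sites}. A triple $(u,w,e)\in U\times W\times E$ is \emph{matched} if $u=u_e$ and $w=w_e$.

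\begin{lemma}[Block lemma]\label{lem:blocks}
Given a game with $m\ge800$ edges, one can compute in time $\poly(m)$ integers $r\le m^{480}$ and $d\le m^{370}$, and unit vectors $\sigma_{v,s}\in\Q^d$ for all sites $v$ and all seeds $s\in[r]$, with these properties.
\begin{enumerate}[(a)]
\item For any $u\in U$ and $w\in W$, the vectors $\sigma_{u,s}\ot\sigma_{w,s}$, $s\in[r]$, are orthonormal.
\item If $(u,w,e)$ is not matched, then
\[
P_{u,w,e}=\sum_s\sigma_{u,s}\ot\sigma_{w,s}\ot\sigma_{e,s}
\]
is a sum of at most $r/m^3$ terms of norm at most $1$.
\item To each site $v$ and each real matrix $Z$ with $d$ columns one can assign a set $I_v(Z)\subseteq[r]$ such that
\begin{equation}\label{eq:kept}
\sum_{s\in I_v(Z)}\norm{Z\sigma_{v,s}}^2\le2\norm{Z}^2.
\end{equation}
Moreover, for every matched triple $(u,w,e)$ and all such matrices $Z,Z',Z''$,
\begin{equation}\label{eq:dropped}
\sum_{s\notin I_u(Z)\cap I_w(Z')\cap I_e(Z'')}\norm{Z\sigma_{u,s}}\,\norm{Z'\sigma_{w,s}}\,\norm{Z''\sigma_{e,s}}\ \le\ m^{-2}\norm{Z}\norm{Z'}\norm{Z''}.
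\end{equation}
\end{enumerate}
\end{lemma}

The three modes of our tensor are the spaces
\[
\R^{U\times\Sigma'}\ot\R^d,\qquad \R^{W\times\Sigma}\ot\R^d,\qquad \R^{E\times\Sigma}\ot\R^d.
\]
Each has dimension at most $m^{372}$. We pad them with zeros to dimension $n$. Deleting the padded coordinates from an approximation increases neither its error nor the norms of its terms, so we ignore the padding from now on.

The legal answers on an edge $e$ are recorded by
\[
S_e=\sum_{\beta\in\Sigma}\delta_{\pi_e(\beta)}\ot\delta_\beta\ot\delta_\beta\ \in\ \R^{\Sigma'}\ot\R^\Sigma\ot\R^\Sigma .
\]
For an edge $e$ and a seed $s$, define a linear map $\iota_{e,s}$ on this space by
\[
\iota_{e,s}(\delta_\alpha\ot\delta_\beta\ot\delta_{\beta'})=(\delta_{u_e,\alpha}\ot\sigma_{u_e,s})\ot(\delta_{w_e,\beta}\ot\sigma_{w_e,s})\ot(\delta_{e,\beta'}\ot\sigma_{e,s}).
\]
These maps are isometries with mutually orthogonal images. For different edges this is because of the third mode, and for different seeds it follows from Lemma~\ref{lem:blocks}(a). We set
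\begin{equation}\label{eq:T}
T=\sum_{e\in E}\sum_{s\in[r]}\iota_{e,s}(S_e),\qquad\text{so that}\qquad\norm{T}^2=mkr.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}(a)]
Let $\ell^1,\dots,\ell^k$ be labelings as in the definition of even satisfiability. For $j\in[k]$ and $s\in[r]$, consider the term
\[
\Big(\sum_u\delta_{u,\ell^j(u)}\ot\sigma_{u,s}\Big)\ot\Big(\sum_w\delta_{w,\ell^j(w)}\ot\sigma_{w,s}\Big)\ot\Big(\sum_e\delta_{e,\ell^j(w_e)}\ot\sigma_{e,s}\Big).
\]
Its norm is $\sqrt{|U||W|m}=\Omega$. Add these $kr$ terms and expand. For each $j$ and each triple $(u,w,e)$, we get one copy of $P_{u,w,e}$, placed at the labels $\ell^j(u),\ell^j(w),\ell^j(w_e)$.

The matched triples contribute exactly $T$. Indeed $\ell^j(u_e)=\pi_e(\ell^j(w_e))$, and $\ell^j(w_e)$ runs once through $\Sigma$ as $j$ varies. There are at most $km^3$ other copies. By Lemma~\ref{lem:blocks}(b), we can subtract all of them using at most $kr$ further terms, each of norm at most $1\le\Omega$. Adding zero terms brings the count to $2kr$.
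\end{proof}

\subsection{A Test for a Single Seed}\label{sec:local}

The next lemma does not involve the blocks. It says that when $\lambda(\G)$ is small, short vectors attached to the sites cannot reproduce the tensors $S_e$. The test that detects this depends on the vectors.

\begin{lemma}\label{lem:local}
For $l$ in a finite set, let $x_{l,u}\in\R^{\Sigma'}$, $y_{l,w}\in\R^\Sigma$ and $z_{l,e}\in\R^\Sigma$ be arbitrary vectors. Put
\[
M_l=\E_u\norm{x_{l,u}}^2+\E_w\norm{y_{l,w}}^2+\E_e\norm{z_{l,e}}^2,\qquad M=\sum_lM_l.
\]
Then there are tensors $F_e\in\R^{\Sigma'}\ot\R^\Sigma\ot\R^\Sigma$ with $\norm{F_e}^2\le k$, and with $|\ip{F_e}{t}|\le\norm{t}$ for every term $t$, such that
\[
\E_e\Big\langle F_e,\ S_e-\sum_lx_{l,u_e}\ot y_{l,w_e}\ot z_{l,e}\Big\rangle\ \ge\ k-2\lambda(\G)^{1/3}M.
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(\G)$, which is positive, and let $\theta=\lambda^{-1/3}$. Call $l$ \emph{heavy at $e$} if $\norm{x_{l,u_e}}^2>\theta$ or $\norm{y_{l,w_e}}^2>\theta$. The endpoints of a uniform edge are uniform. So by Markov's inequality, the expected number of indices that are heavy at $e$ is at most $M/\theta$.

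Let $\Pi_e$ be the orthogonal projection of $\R^\Sigma$ onto the orthogonal complement of the vectors $z_{l,e}$ with $l$ heavy at $e$. Define
\[
F_e=\sum_\beta\delta_{\pi_e(\beta)}\ot\delta_\beta\ot\Pi_e\delta_\beta.
\]
Then $\norm{F_e}^2=\ip{F_e}{S_e}=\tr\Pi_e\le k$, and
\begin{equation}\label{eq:trace}
\E_e\ip{F_e}{S_e}\ge k-M/\theta.
\end{equation}
For any vectors $x,y,z$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|\ip{F_e}{x\ot y\ot z}|=\Big|\sum_\beta x(\pi_e(\beta))\,y(\beta)\,(\Pi_ez)(\beta)\Big|\le\norm{\Pi_ez}\Big(\sum_\beta x(\pi_e(\beta))^2y(\beta)^2\Big)^{1/2}.
\end{equation}
The right side is at most $\norm{x}\norm{y}\norm{z}$, as required. It vanishes for the $l$th term whenever $l$ is heavy at $e$.

Now fix $l$, and define the nonnegative functions
\[
p(u,\alpha)=x_{l,u}(\alpha)^2\cdot\mathbf 1[\norm{x_{l,u}}^2\le\theta],\qquad
f(w,\beta)=y_{l,w}(\beta)^2\cdot\mathbf 1[\norm{y_{l,w}}^2\le\theta].
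\]
The truncation gives $\norm{p}^2\le\E_u(\sum_\alpha p(u,\alpha))^2\le\theta M_l$, and likewise $\norm{\mathsf Sf}^2\le\theta M_l$. Hence
\[
\E_e\sum_\beta p(u_e,\pi_e(\beta))f(w_e,\beta)=\ip{p}{\G f}\le\lambda\norm{p}\norm{\mathsf Sf}\le\lambda\theta M_l.
\]
Using \eqref{eq:cs}, and Cauchy--Schwarz over $e$, we obtain
\[
\E_e\,|\ip{F_e}{x_{l,u_e}\ot y_{l,w_e}\ot z_{l,e}}|\le\sqrt{M_l}\cdot\sqrt{\lambda\theta M_l}=\lambda^{1/3}M_l.
\]
Sum this over $l$ and combine it with \eqref{eq:trace}.
\end{proof}

\subsection{Completing the Proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}(b)]
Let $X=\sum_lt_l$, where $t_l=a_l\ot b_l\ot c_l$. Rescale the factors so that
\[
\norm{a_l}^2=|U|\,\nu_l,\qquad\norm{b_l}^2=|W|\,\nu_l,\qquad\norm{c_l}^2=m\,\nu_l.
\]
This is possible because $\norm{t_l}=\Omega\nu_l^{3/2}$. Split $a_l$ into matrices $a_{l,u}\in\R^{\Sigma'\times d}$, one for each $u\in U$. Split $b_l$ and $c_l$ into matrices $b_{l,w},c_{l,e}\in\R^{\Sigma\times d}$ in the same way. The adjoint of $\iota_{e,s}$ then acts by
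\begin{equation}\label{eq:adjoint}
\iota_{e,s}^*(t_l)=a_{l,u_e}\sigma_{u_e,s}\ \ot\ b_{l,w_e}\sigma_{w_e,s}\ \ot\ c_{l,e}\sigma_{e,s}.
\end{equation}

\noindent\textbf{Assigning pieces to seeds.}
Let $x^s_{l,u}=a_{l,u}\sigma_{u,s}$ if $s\in I_u(a_{l,u})$, and let $x^s_{l,u}=0$ otherwise. Define $y^s_{l,w}$ from $b_{l,w}$, and $z^s_{l,e}$ from $c_{l,e}$, by the same rule. Let $M^s$ be the quantity $M$ of Lemma~\ref{lem:local} for the vectors with superscript $s$. By \eqref{eq:kept}, $\sum_s\E_u\norm{x^s_{l,u}}^2\le2\norm{a_l}^2/|U|=2\nu_l$. The other two modes obey the same bound, so
\[
\sum_sM^s\le6\sum_l\nu_l.
\]
For each $s$, Lemma~\ref{lem:local} gives tensors $F_{e,s}$. Set $F=\sum_{e,s}\iota_{e,s}(F_{e,s})$. The images of the $\iota_{e,s}$ are orthogonal, so $\norm{F}^2\le mkr=\norm{T}^2$. Write $t_{l,e,s}=x^s_{l,u_e}\ot y^s_{l,w_e}\ot z^s_{l,e}$. Summing the conclusion of the lemma over the seeds gives
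\begin{equation}\label{eq:mainpart}
\sum_{e,s}\Big\langle F_{e,s},\ S_e-\sum_lt_{l,e,s}\Big\rangle\ \ge\ mkr-12\,\lambda(\G)^{1/3}\,m\sum_l\nu_l.
\end{equation}

\noindent\textbf{Bounding what was dropped.}
If $s$ lies in all three of the sets $I_{u_e}(a_{l,u_e})$, $I_{w_e}(b_{l,w_e})$ and $I_e(c_{l,e})$, then $t_{l,e,s}$ equals \eqref{eq:adjoint}. Otherwise $t_{l,e,s}=0$. Since $|\ip{F_{e,s}}{t}|\le\norm{t}$ for every term $t$, inequality \eqref{eq:dropped} gives, for each $l$,
\begin{align*}
\sum_{e,s}\big|\ip{F_{e,s}}{\iota_{e,s}^*(t_l)-t_{l,e,s}}\big|
&\le m^{-2}\sum_e\norm{a_{l,u_e}}\norm{b_{l,w_e}}\norm{c_{l,e}}\\
&\le m^{-2}\norm{a_l}\Big(\sum_e\norm{b_{l,w_e}}^2\Big)^{1/2}\Big(\sum_e\norm{c_{l,e}}^2\Big)^{1/2}\\
&=m^{-2}\sqrt{|U|\nu_l}\cdot m\nu_l\ \le\ m^{-1/2}\nu_l^{3/2}.
\end{align*}
Together with \eqref{eq:mainpart}, this shows that
\[
\norm{T}\norm{T-X}\ \ge\ \ip{F}{T-X}\ \ge\ mkr-12\,\lambda(\G)^{1/3}\,m\sum_l\nu_l-m^{-1/2}\sum_l\nu_l^{3/2}.
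\]
Dividing by $\norm{T}^2=mkr$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $h=O(\log g)$ so that $\lambda_0^{h/3}\le1/(192g^4)$ and $6^h\ge(32g)^4$. Apply Proposition~\ref{prop:games} and then Theorem~\ref{thm:reduction}. We have $n^{1/400}=m\ge(32g)^4$. Set $R=2kr$ and $\rho=\lceil\Omega^{1/3}\rceil$. Then $R,\rho\le n^2$ and $\Omega\le\rho^3\le8\Omega$. Part (a) is immediate.

For part (b), the bounds \eqref{eq:budget} give
\[
\sum_l\nu_l\le4g^3R=8g^3kr,\qquad\sum_l\nu_l^{3/2}\le8mR=16mkr.
\]
So the two losses in Theorem~\ref{thm:reduction}(b) are at most $96g^3\lambda_0^{h/3}\le1/(2g)$ and $16/\sqrt m\le1/(2g)$.

Finally, a $g\rho$-bounded decomposition into at most $gR$ terms has $\sum_l\norm{t_l}^{2/3}\le g^3R\rho^2$ and $\sum_l\norm{t_l}\le g^4R\rho^3$. It therefore satisfies \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
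Suppose an algorithm achieves the factor $g(n)$. Apply Theorem~\ref{thm:main} with a parameter $g_0\ge4$ for which the resulting dimension has $g(n)\le g_0$. Run the algorithm for its allotted time. Accept if it returns a $g_0\rho$-bounded decomposition into at most $g_0R$ terms with error below $(1-1/g_0)\norm{T}$. This decides satisfiability in time $N^{O(\log g_0)}$. It remains to choose $g_0$, using $\log n\le C\log g_0\log N$ for an absolute constant $C\ge1$.

For (i), take $g_0$ constant. For (ii), take $\log g_0=\lceil(\log N)^K\rceil$ with a constant $K>1/\gamma$. Then $(\log n)^{1-\gamma}\le\log g_0$ for large $N$. For (iii), take $\log g_0=\lceil\sqrt N\rceil$. Then $\log n/\log\log n\le2C\log g_0$ for large $N$, so $c=1/(2C)$ works. The running time is $2^{O(\sqrt N\log N)}$, which contradicts ETH by the sparsification lemma \cite{IPZ01}.
\end{proof}

\subsection{Proof of the Block Lemma}\label{sec:blocks}

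Let $q$ be the power of $4$ with $200m^4\le q<800m^4$. Note that $q\le m^5$. Put
\[
D=24\log q,\qquad r=2^{4D}=q^{96},\qquad d=2^{3D}q^2=q^{74}.
\]

\paragraph{Views.}
A seed is a pair $s=(s',s'')$, where $s'$ and $s''$ are arrays of bits indexed by $[D]\times\{0,1\}$. For a word $\kappa\in\{0,1\}^D$, write $s'[\kappa]=(s'_{i,\kappa_i})_{i\in[D]}$, and similarly for $s''$. Let $\bar\kappa$ be the complementary word. Thus $s'[\kappa]$ and $s'[\bar\kappa]$ together read each bit of $s'$ exactly once.

Give each $v\in U\cup W$ a word $\kappa(v)$, so that distinct vertices receive words at Hamming distance at least $D/4$. A greedy choice works and takes time $\poly(m)$, since a ball of radius $D/4$ has at most $2^{0.82D}$ points and $2^{0.18D}\ge2m$. The \emph{view} of a site is defined by
\[
\phi_u(s)=\big(s'[\kappa(u)],\ s''\big),\qquad
\phi_w(s)=\big(s',\ s''[\kappa(w)]\big),\qquad
\phi_e(s)=\big(s'[\bar\kappa(u_e)],\ s''[\bar\kappa(w_e)]\big).
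\]
We pad $\phi_e(s)$ with zeros so that all views lie in $\{0,1\}^{3D}$.

\paragraph{Tags.}
Identify the $q^{96}$ seeds with the polynomials $Q_s\in\F_q[y]$ of degree less than $96$, and let
\[
\xi_s=q^{-1/2}\sum_{y\in\F_q}\delta_{(y,Q_s(y))}\in\Q^{q^2}.
\]
These are unit vectors, and they are rational because $q$ is a square. Distinct polynomials agree at no more than $95$ points. Hence $|\ip{\xi_s}{\xi_{\tilde s}}|\le95/q\le m^{-4}/2$ for $s\ne\tilde s$. Define
\[
\sigma_{v,s}=\delta_{\phi_v(s)}\ot\xi_s.
\]

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
\textbf{(a)} The view $\phi_u(s)$ contains $s''$, and $\phi_w(s)$ contains $s'$. So distinct seeds differ in one of these two views.

\smallskip
\noindent\textbf{(b)} Suppose that $u\ne u_e$. At each of the at least $D/4$ positions $i$ with $\kappa(u)_i\ne\kappa(u_e)_i$, the views $\phi_u$ and $\phi_e$ read the same bit of $s'$. Neither reads the other bit at that position. So the pair $(\phi_u(s),\phi_e(s))$ takes at most $2^{-D/4}r=r/q^6$ values.

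Expand the first and third modes of $P_{u,w,e}$ in the standard basis. This writes $P_{u,w,e}$ as a sum of at most $J=q^4\cdot r/q^6=r/q^2$ mutually orthogonal terms. By (a), $\norm{P_{u,w,e}}^2=r$. Lemma~\ref{lem:split} splits these terms into at most $J+\sqrt{Jr}\le2r/q\le r/m^3$ terms of norm at most $1$.

If $u=u_e$, then $w\ne w_e$. The same argument then applies to $s''$ and the second and third modes.

\smallskip
\noindent\textbf{(c)} For $\varphi\in\{0,1\}^{3D}$, let $Z_\varphi$ consist of the $q^2$ columns of $Z$ whose first index is $\varphi$. Then $Z\sigma_{v,s}=Z_{\phi_v(s)}\xi_s$. Define
\[
I_v(Z)=\big\{s:\ \norm{Z_{\phi_v(s)}\xi_s}>m^{-2}\norm{Z_{\phi_v(s)}}\big\}.
\]
By Lemma~\ref{lem:incoherent} with $\eta=m^{-2}$, the seeds in $I_v(Z)$ with view $\varphi$ contribute at most $2\norm{Z_\varphi}^2$ to the left side of \eqref{eq:kept}. Summing over $\varphi$ proves \eqref{eq:kept}.

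In each summand of \eqref{eq:dropped}, at least one of the three factors is below its threshold. So the sum is at most
\begin{equation}\label{eq:triangle}
m^{-2}\sum_s\norm{Z_{\phi_u(s)}}\,\norm{Z'_{\phi_w(s)}}\,\norm{Z''_{\phi_e(s)}}.
\end{equation}
Since the triple is matched, the bits of the seed fall into three disjoint groups,
\[
s_1=\big(s'[\kappa(u)],\,s''[\kappa(w)]\big),\qquad s_2=s'[\bar\kappa(u)],\qquad s_3=s''[\bar\kappa(w)].
\]
The views $\phi_u,\phi_w,\phi_e$ are injective functions of $(s_3,s_1)$, $(s_1,s_2)$ and $(s_2,s_3)$, respectively. The sum in \eqref{eq:triangle} is therefore the trace of a product of three matrices, of Frobenius norms at most $\norm{Z}$, $\norm{Z'}$ and $\norm{Z''}$. Such a trace is at most the product of the three norms. This proves \eqref{eq:dropped}.
\end{proof}

\section{Constructing Hard Games}\label{sec:games}

We now prove Proposition~\ref{prop:games}. The soundness argument follows Dinur and Steurer \cite{DS14}. We give it in full because the game must also be regular and evenly satisfiable. We use two standard facts. The first is a form of the PCP theorem.

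\begin{fact}[\cite{FHKS02}]\label{fact:coloring}
There is a constant $\eps_0>0$ and a polynomial time map from 3CNF formulas to $5$-regular graphs with the following property. Satisfiable formulas give $3$-colorable graphs. Unsatisfiable formulas give graphs in which every $3$-coloring leaves at least an $\eps_0$ fraction of the edges monochromatic.
\end{fact}

\begin{fact}[Explicit expanders; see \cite{HLW06}]\label{fact:expander}
There are constants $d_0,C_0$ such that on any finite set $V$ one can construct, in polynomial time, a loopless multigraph $H_0$ of maximum degree at most $d_0$ with the following property. Every $\Phi:V\to\R$, with mean $\bar\Phi$, satisfies
\[
\sum_{v\in V}(\Phi(v)-\bar\Phi)^2\le C_0\sum_{vv'\in E(H_0)}(\Phi(v)-\Phi(v'))^2.
\]
\end{fact}

\paragraph{The base game.}
Let $H$ be the graph from Fact~\ref{fact:coloring}, with vertex set $V$. Form $H'$ from $H$ by adding, for each edge $vv'$ of $H_0$, a new vertex adjacent to $v$ and $v'$. Its maximum degree is at most $\Delta=d_0+5$. Every proper $3$-coloring of $H$ extends to $H'$.

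Let $U=V(H')$ and $\Sigma'=\mathbb Z_3$. Let $\Sigma$ be the set of the six ordered pairs of distinct colors. The set $W$ has two kinds of elements.
\begin{itemize}
\item For each edge $vv'$ of $H'$ there are two \emph{coloring constraints}. Each is joined to $v$ by an edge that projects to the first coordinate, and to $v'$ by an edge that projects to the second.
\item For each $v\in U$ there are $\Delta-\deg_{H'}(v)$ \emph{idle constraints}. Each is joined to $v$ by two edges, both projecting to the first coordinate.
\end{itemize}
Every $w$ has degree $2$ and every $u$ has degree $2\Delta$. Call this game $\G_0$. It has $|E|=2|W|=O(|V|)$ edges.

\begin{lemma}\label{lem:base}
If the formula is satisfiable, then $\G_0$ is evenly satisfiable. Otherwise $\lambda(\G_0)\le\lambda_0$ for an absolute constant $\lambda_0<1$.
\end{lemma}

\begin{proof}
Let $\chi$ be a proper coloring of $H'$. Label a vertex $v$ by $\chi(v)$, a coloring constraint on $vv'$ by $(\chi(v),\chi(v'))$, and an idle constraint at $v$ by $(\chi(v),\chi(v)+1)$. This labeling is satisfying, and so are its images under the six permutations of the colors. These permutations act simply transitively on $\Sigma$. This proves the first claim.

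Now suppose the formula is unsatisfiable. Let $f\ge0$ and $\Phi=\mathsf Sf$. For fixed $\Phi$, the possible $f$ form a product of simplices, on which $\norm{\G_0f}$ is convex. So we may assume that $f(w,\cdot)=\Phi(w)\delta_{\ell(w)}$ for some labels $\ell(w)\in\Sigma$. Define vectors in $\R^3$ by
\[
\psi_e=\Phi(w_e)\,\delta_{\pi_e(\ell(w_e))},\qquad\psi_u=\E_{e:\,u_e=u}\psi_e=(\G_0f)(u,\cdot).
\]
Then
\[
\mathcal E:=\norm{\mathsf Sf}^2-\norm{\G_0f}^2=\E_e\norm{\psi_e-\psi_{u_e}}^2.
\]
It suffices to prove that $\E_w\Phi(w)^2=O(\mathcal E)$.

\smallskip
\noindent\textbf{The function $\Phi$ is nearly constant.}
Extend $\Phi$ to $U$ by $\Phi(u)=\norm{\psi_u}$. Then $\sum_e(\Phi(w_e)-\Phi(u_e))^2\le|E|\mathcal E$. The edges of $H_0$ correspond to edge-disjoint paths of length four in the game. So Fact~\ref{fact:expander} gives $\sum_{v\in V}(\Phi(v)-\bar\Phi)^2\le4C_0|E|\mathcal E$, where $\bar\Phi$ is the mean over $V$.

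Every $w\in W$ is joined to $V$ by a path of length at most three. The degrees are bounded, so each edge and each vertex lies on $O(1)$ of these paths. Cauchy--Schwarz along the paths gives
\begin{equation}\label{eq:flat}
\E_w(\Phi(w)-\bar\Phi)^2=O(\mathcal E).
\end{equation}

\smallskip
\noindent\textbf{The constant is small.}
Color each $u$ by the index $\chi(u)$ of a largest coordinate of $\psi_u$. Let $W_{\mathrm{bad}}$ be the set of coloring constraints on monochromatic edges of $H$. By Fact~\ref{fact:coloring}, it contains at least a constant fraction of $W$.

Each $w\in W_{\mathrm{bad}}$ has an edge $e$ on which the color $\alpha=\pi_e(\ell(w))$ differs from $\chi(u_e)$. Since $\psi_{u_e}(\chi(u_e))\ge\psi_{u_e}(\alpha)\ge0$, we have
\[
\norm{\psi_e-\psi_{u_e}}^2\ge(\Phi(w)-\psi_{u_e}(\alpha))^2+\psi_{u_e}(\alpha)^2\ge\Phi(w)^2/2.
\]
Thus $\sum_{w\in W_{\mathrm{bad}}}\Phi(w)^2\le2|E|\mathcal E$. Combining this with \eqref{eq:flat} on $W_{\mathrm{bad}}$ gives $\bar\Phi^2=O(\mathcal E)$. A second use of \eqref{eq:flat} gives $\E_w\Phi(w)^2=O(\mathcal E)$.
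\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:games}]
The product of two games is formed by taking Cartesian products of their sides, edge sets and label sets, with the projections acting coordinatewise. Let $\G$ be the product of $h$ copies of $\G_0$. It has the stated size and label sets. Also $m\ge6^h$, because $\G_0$ has at least six edges. Products of the labelings show that even satisfiability passes to products.

The operator of a product of games $\G_1,\G_2$ is $\G_1\ot\G_2$. All the operators involved preserve nonnegativity. So for $f\ge0$ we may apply the definition of $\lambda$ to one slice at a time, first in the first coordinate and then in the second:
\[
\norm{(\G_1\ot\G_2)f}\le\lambda(\G_1)\norm{(\mathsf S\ot\G_2)f}\le\lambda(\G_1)\lambda(\G_2)\norm{(\mathsf S\ot\mathsf S)f}.
\]
For an unsatisfiable formula, Lemma~\ref{lem:base} now gives $\lambda(\G)\le\lambda_0^h$.
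\end{proof}

\section{Hardness of Moment Matching and Regularized Fitting}\label{sec:applications}

The budget \eqref{eq:budget} covers more than decompositions with a uniform bound. In this section, a problem is called \emph{hard} if it has no polynomial time algorithm in each of the three cases of Corollary~\ref{cor:hard}. In each proof we check that the allowed outputs satisfy \eqref{eq:budget}, where $g\ge4$. The argument for Corollary~\ref{cor:hard} then applies. We use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\sum_{l=1}^L\norm{t_l}^{2/3}\le L^{1/3}\Big(\sum_{l=1}^L\norm{t_l}\Big)^{2/3}.
\end{equation}

\subsection{Three-view Mixtures}

\begin{corollary}\label{cor:views}
The following problem is hard. The input is $R$ and the third cross moment $M$ of a three-view mixture with $R$ equally likely components, whose means lie in the unit ball. The output is a three-view mixture with at most $gR$ components, arbitrary weights, and means of length at most $g$, whose third cross moment $M'$ satisfies $\norm{M-M'}<(1-1/g)\norm{M}$.
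\end{corollary}

\begin{proof}
Take $M=T/(R\rho^3)$. In the satisfiable case it has the promised form. For an allowed output, $R\rho^3M'$ is a sum of at most $gR$ terms of total norm at most $g^3R\rho^3$. By \eqref{eq:holder}, the first sum in \eqref{eq:budget} is at most $g^{7/3}R\rho^2$.
\end{proof}

\noindent\emph{Remark.} This is a statement about matching moments. It does not exclude algorithms that use other information in the samples.

\subsection{Symmetric Moments}

\begin{corollary}
The following problem is hard. The input is $R'$ and the tensor $M=\E[x^{\ot3}]$, where $x$ is uniform on a list of $R'$ points in the unit ball. The output is a distribution on at most $gR'$ points of length at most $g$, whose third moment $M'$ satisfies $\norm{M-M'}<(1-1/g)\norm{M}$.
\end{corollary}

\begin{proof}
Place the three modes of $T$ in the three summands of $\R^n\oplus\R^n\oplus\R^n$. Let $\tilde T$ be the sum of the six permuted copies of $T$, and let $M=\tilde T/(8R\rho^3)$. The sum of the six permuted copies of $a\ot b\ot c$ equals
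\[
\frac14\sum_{\epsilon\in\{\pm1\}^3,\ \epsilon_1\epsilon_2\epsilon_3=1}(\epsilon_1a+\epsilon_2b+\epsilon_3c)^{\ot3}.
\]
So in the satisfiable case, $M$ is the third moment of the $R'=4R$ points $(\epsilon_1a_l+\epsilon_2b_l+\epsilon_3c_l)/(2\rho)$. They lie in the unit ball.

Given an allowed output, let $X$ be the $(1,2,3)$ block of $8R\rho^3M'$. A point of length at most $g$ has three components whose lengths have product at most $g^3/3^{3/2}$. Hence $X$ is a sum of at most $4gR$ terms of total norm at most $2g^3R\rho^3$. By \eqref{eq:holder}, the first sum in \eqref{eq:budget} is at most $2^{4/3}g^{7/3}R\rho^2\le g^3R\rho^2$. Finally, $\norm{\tilde T}^2=6\norm{T}^2$, while symmetry gives $\norm{\tilde T-8R\rho^3M'}^2\ge6\norm{T-X}^2$.
\end{proof}

\subsection{Weight Decay}

The \emph{weight} of a decomposition is $\sum_l(\norm{a_l}^2+\norm{b_l}^2+\norm{c_l}^2)$, the usual ridge penalty. A $\rho$-bounded decomposition into $R$ terms has weight at most $3R\rho^2$. If the weight is controlled, then we can allow any number of terms, and individual factors can be polynomially longer than $\rho$.

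\begin{corollary}
The problem of Definition~\ref{def:problem} remains hard if the output may be any $n^{1/800}\rho$-bounded decomposition of weight at most $3gR\rho^2$, with any number of terms.
\end{corollary}

\begin{proof}
The arithmetic--geometric mean inequality gives $\sum_l\norm{t_l}^{2/3}\le gR\rho^2$. Each term has $\norm{t_l}^{1/3}\le n^{1/800}\rho$. So $\sum_l\norm{t_l}\le gn^{1/800}R\rho^3\le n^{1/400}R\rho^3$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:open}

Corollary~\ref{cor:hard} and Proposition~\ref{prop:algorithm} leave a gap between almost polynomial and polynomial overparameterization.

\begin{question}
Is the $n^c$-relaxed problem NP-hard for some constant $c>0$?
\end{question}

Theorem~\ref{thm:reduction} has only polynomial overhead. The superpolynomial size in our reduction comes entirely from the repetition in Proposition~\ref{prop:games}. A positive answer would follow from the NP-hardness of distinguishing evenly satisfiable games with $|\Sigma'|\le k\le m$ from such games with $\lambda(\G)\le m^{-\Omega(1)}$. This is a strong form of the Projection Games Conjecture \cite{Mos15}.

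The second question is the one we could not answer.

\begin{question}
Is the unconstrained rank of a third-order tensor NP-hard to approximate within every constant factor?
\end{question}

Flattening ranks can be computed efficiently. So a reduction for this problem has to produce tensors whose rank exceeds all three flattening ranks by a large factor. For explicit tensors, the known lower bounds of this kind are small constant factors; see \cite{Lov26} for recent progress. The bound on the factors is what lets us avoid this obstacle.

Finally, our instances are highly structured and have a great deal of cancellation between their terms. They do not conflict with the algorithms for decompositions that satisfy Kruskal's condition or are random. It would be interesting to know whether a large gap persists when the planted terms are nearly orthogonal.

\appendix

\section{Auxiliary Lemmas}

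\begin{lemma}\label{lem:split}
Suppose $P$ is a sum of at most $J$ mutually orthogonal terms, and let $\tau>0$. Then $P$ is a sum of at most $J+\sqrt J\,\norm{P}/\tau$ terms of norm at most $\tau$.
\end{lemma}

\begin{proof}
Divide each nonzero term $t$ into $\lceil\norm{t}/\tau\rceil$ equal parts. By orthogonality and Cauchy--Schwarz, the norms of the original terms add up to at most $\sqrt J\,\norm{P}$.
\end{proof}

\begin{lemma}\label{lem:incoherent}
Let $\eta>0$, and let $\xi_1,\dots,\xi_r$ be unit vectors with $|\ip{\xi_s}{\xi_{\tilde s}}|\le\eta^2/2$ for $s\ne\tilde s$. For a matrix $Z$, let $I=\{s:\norm{Z\xi_s}>\eta\norm{Z}\}$. Then $\sum_{s\in I}\norm{Z\xi_s}^2\le2\norm{Z}^2$.
\end{lemma}

\begin{proof}
Call the sum $\Lambda$. The Gram matrix of $\{\xi_s\}_{s\in I}$ has operator norm at most $1+|I|\eta^2/2$. Applying this to each row of $Z$ gives $\Lambda\le(1+|I|\eta^2/2)\norm{Z}^2$. By the definition of $I$, we have $|I|\eta^2\norm{Z}^2\le\Lambda$. Hence $\Lambda\le\norm{Z}^2+\Lambda/2$.
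\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algorithm}]
If $\norm{T}\le2\eps$, output zero. Otherwise $\norm{T}\le R\rho^3+\eps$ implies $\norm{T}\le2R\rho^3$.

Let $\Pi_1$ and $\Pi_2$ project onto the top $R$ left singular vectors of the flattenings of $T$ along the first and second modes. Each flattening is within $\eps$ of a matrix of rank at most $R$. So each projection moves $T$ by at most $\eps$, and $X=(\Pi_1\ot\Pi_2\ot I)T$ is within $2\eps$ of $T$.

In the bases of singular vectors, $X$ is a sum of at most $R^2$ mutually orthogonal terms. Also $\norm{X}\le\norm{T}\le2R\rho^3$. Lemma~\ref{lem:split} with $\tau=\rho^3$ gives at most $3R^2$ terms of norm at most $\rho^3$.
\end{proof}

\end{document}
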